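\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\WW}{\mathcal W}
\newcommand{\KK}{\mathcal K}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\textit{Proof.} }

\title{Gaussian Concentration, Handlebodies and\\ Immersions with Bounded Normal Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a closed $m$-manifold $X$ be immersed in the unit ball of $\R^{m+k}$ with normal curvatures at most $\kappa$. Three results are established.

$\bullet_{handle}$ If $k\lesssim m/\kappa^4$, or if $X$ is an orientable hypersurface and $\kappa\lesssim\sqrt m$, then $X$ {\it bounds a handlebody whose spine has codimension} $\gtrsim m/\kappa^2$.

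$\bullet_{hom}$ If a product of cohomology classes of degrees $\leq d$ is non-zero on $[X]$, then $\kappa\gtrsim\sqrt{m/(d+k)}$.

$\bullet_{sharp}$ The least curvature of a hypersurface $(S^d)^l$ in the unit ball is $\gtrsim\sqrt l$, and it has exactly this order for $d\geq l^{\varepsilon}$. This settles Gromov's curvature problem for simply connected hypersurfaces.

The proofs use neither scalar curvature nor spin structures. The constants are universal but poor, so the results concern high dimensions.
\end{abstract}

\tableofcontents

\section{Definitions, Problems and Main Theorems}

{\it Conventions.} Throughout, $X$ is a closed connected smooth manifold of dimension $m\geq1$, and $B^n\subset\R^n$ is the closed unit ball, where $n=m+k$ and $k\geq1$. The letters $d,q$ denote positive integers, and
$$c=10^{-6}.$$

The {\it normal curvature} $\curv(f)$ of an immersion $f:X\to\R^n$ is the maximum of $|{\rm II}(v,v)|$ over the unit tangent vectors $v$. It is the reciprocal of the focal radius. If $f(X)\subset B^n$, then $\curv(f)\geq1$ by the maximum principle.

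\smallskip
{\it Examples.} (a) The Clifford product $(S^d)^l\subset B^{l(d+1)}$ has curvature $\sqrt l$.

(b) Every $X$ immerses in $B^{20m^2}$ with curvature $<\sqrt3$ [Gr2025]. So a bound such as $\curv\leq100$ can constrain the topology only if the codimension is restricted.

\smallskip
{\it Bounds from scalar curvature.} Gromov showed that tori, and other manifolds without metrics of positive scalar curvature, must be strongly curved in small codimension [Gr2018], [Gr2022, 1.C and section 5], [Gr2022$'$]. Petrunin found the optimal bound for tori in large codimension [Pe2023]. These arguments do not apply to a manifold like $(S^2)^l$, and this led to the following question.

\st{Gromov's Simply Connected Codimension 1 Problem} ([Gr2022$'$], introduction, 1.1.H and 5.6). {\sl Do all products of spheres of dimensions $\geq2$ immerse as hypersurfaces in unit balls with curvature $\leq100$? Does the least curvature of $(S^2)^l\to B^{2l+1}$ stay bounded as $l\to\infty$?}

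\smallskip
This is a test case for the opening question of [Gr2025], which asks what a bound on the normal curvature says about topology. We answer both of the above questions in the negative by means of a structure theorem.

\smallskip
A {\it $q$-thin filling} of $X$ is a compact manifold $Y$ with $\partial Y=X$ that is built from handles of indices $\leq m+1-q$. In this case $X$ is obtained from spheres by surgeries of codimension $\geq q$, and the pair $(Y,X)$ is $(q-1)$-connected.

\st{1.A. Handlebody Theorem for Hypersurfaces.} {\sl Let $X$ be orientable and let $f:X\to B^{m+1}$ be an immersion with
$$\curv(f)\leq c\sqrt{m/q}.$$
Then $X$ has a parallelizable $q$-thin filling. For $q\geq2$, the same holds if $X$ immerses in the unit sphere $S^{m+1}$ with focal radius $\geq c^{-1}\sqrt{q/m}$.}

\st{1.B. Handlebody Theorem in Higher Codimension.} {\sl There is a universal $c_1>0$ with the following property. If $X$ immerses in $B^{n}$ with curvature $\kappa$ and
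$$k\kappa^4+q\kappa^2\leq c_1n,$$
then $X$ has a $q$-thin filling.}

\smallskip
Call $X$ {\it $d$-essential} if there is a map $X\to K$ to a CW complex with $\pi_j(K)=0$ for all $j>d$, such that the image of the fundamental class $[X]$ is non-zero. The coefficients may be $\mathbb Z_2$, or $\mathbb Z$ if $X$ is oriented.

Aspherical manifolds are $1$-essential. If a product of classes of degrees $\leq d$ is non-zero on $[X]$, then $X$ is $d$-essential: take for $K$ a product of Eilenberg--MacLane spaces. Thus $(S^d)^l$ is $d$-essential, symplectic manifolds are $2$-essential, and $SU(N)$ is $(2N-1)$-essential.

\st{1.C. Curvature Inequality for Essential Manifolds.} {\sl If $X$ is $d$-essential, then all immersions $f:X\to B^n$ satisfy
$$\curv(f)\geq c\sqrt{\frac{n}{d+k}}.\leqno{[curv]_d}$$
More generally, immersions in the cylinders $B^j\times\R^{n-j}$ satisfy
$$\max(1,\curv(f))\geq c\sqrt{j/(d+k)}.$$
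If $f:X\to\R^n$ has focal radius $\geq1$, then the $1$-neighbourhood of $f(X)$ has volume at least $(c/\sqrt{d+k})^n$.}

\st{1.D. Corollary: Products of Spheres.} {\sl The infimum $\kappa(d,l)$ of the curvatures of immersions $(S^d)^l\to B^{dl+1}$ satisfies
$$c\sqrt{l/2}\ \leq\ \kappa(d,l)\ \leq\ 4\sqrt l\cdot l^{1/\log_2(d+1)}.$$}

In particular $\kappa(2,l)\to\infty$. If $d\geq l^\varepsilon$, then $\kappa(d,l)$ equals $\sqrt l$ up to a factor depending only on $\varepsilon$. So $[curv]_d$ has the right order in this range. So does 1.A, since a $d$-essential manifold has no $(d+2)$-thin filling.

\medskip
{\sc Plan of the Paper.} The normal tube $W$ around $X$ is a flat manifold spread over $\R^n$, possibly with very many sheets. In section 2 we consider all the ways of lifting a Gaussian measure, with any centre and any variance $\sigma^2$, from $\R^n$ to $W$. These lifts form an $(n+1)$-manifold $\WW$ with boundary $W$. As long as $\sigma$ is small compared with the width of the tube, concentration of measure prevents a lift from disappearing except at the edge of the tube. On the other hand, no Gaussian with $\sigma\gg1/\sqrt n$ fits in the ball. This makes $X$ bound in $\WW$.

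In sections 3 and 4 we shrink $q$-parameter families of lifted Gaussians to points. This uses up a width of order $\sigma\sqrt q$, and gives the \textbf{main technical theorem} 4.A.

In section 5 we derive 1.A and 1.C. In section 6 we extend the normal bundle of $X$ into $\WW$ and prove 1.B. Section 7 contains the examples for 1.D.

\subsection{Consequences, Earlier Work, Questions}

\textbf{(a)} {\it Exotic spheres.} All homotopy $m$-spheres are stably parallelizable [KM1963], hence immerse in $\R^{m+1}$. By 1.A, those which bound no parallelizable manifold have curvature $>c\sqrt m$ in $B^{m+1}$. This holds whether or not they carry positive scalar curvature.

\textbf{(b)} {\it Clifford products.} Section 2 of [Gr2025] suggests that these are extremal when the number of factors is less than their dimension. By 1.C, if $l\leq d$, then every immersion $(S^d)^l\to B^{l(d+1)}$ has curvature $\geq c\sqrt{l/2}$. So the Clifford product is optimal up to a universal factor.

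\textbf{(c)} {\it Related results.} For $q\geq3$, a $q$-thin filling gives $X$ a metric of positive scalar curvature by the surgery theorem [GL1980]. In this sense 1.A and 1.B strengthen the conclusion of the scalar curvature method. Precise topological results for curvatures below $\sqrt3$ are found in [CL2026] and [CW2026]. Handle decompositions of our kind were obtained by Sha [Sh1986] and Wu [Wu1987] for a {\it given} domain with pointwise $p$-convex boundary. Here there is no sign condition on the curvature, and the filling has to be constructed.

\textbf{(d)} {\it Borrowed ideas.} The random arcs of section 2 are those of Maurey and Pisier [Pi1986]. Lemma 2.C is in the spirit of self-correction in property testing [BLR1993]. The stepping scheme in 3.B is modelled on the Kohn--Serfaty game [KS2006]. The use of Postnikov stages in surgery follows [Kr1999]. The construction in section 7 is Gromov's.

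\textbf{(e)} {\it What remains open.} For hypersurface tori, scalar curvature gives a lower bound of order $m$, which is better than ours. The gap between $m$ and $m^{3/2}$ in [Gr2022$'$] is not narrowed here. We do not know the order of $\kappa(d,l)$ for fixed $d$, nor whether $\kappa^4$ can be replaced by $\kappa^2$ in 1.B.

\section{Flat Tubes and the Manifold of Lifted Gaussians}

{\it Gaussian measures.} Let $G$ be a standard Gaussian vector in $\R^n$. For $(p,\sigma)$ in the half-space $\mathbb H=\R^n\times[0,\infty)$, let $\gamma=\gamma_{p,\sigma}$ be the law of $p+\sigma G$.

Recall [Le2001] that a $1$-Lipschitz function $\phi$ has variance $\leq\sigma^2$ with respect to $\gamma$, and that $\E e^{\lambda(\phi-\E\phi)}\leq e^{\lambda^2\sigma^2/2}$. Consequently, $N$ such functions satisfy
$$\E\min_i\phi_i\geq\min_i\E\phi_i-\sigma\sqrt{2\log N}.\leqno{[min]}$$

Suppose an event is given by a condition which is jointly open in some standard Gaussian vectors and some parameters. By Fatou's lemma, its probability is lower semicontinuous in the parameters. We refer to this as {\it semicontinuity}. It holds at $\sigma=0$ as well.

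The {\it Gaussian size} of a Borel set $D\subset\R^n$ is
$$\sigma(D)=\sup\{\sigma:\ \gamma_{p,\sigma}(D)\geq1/2\mbox{ for some }p\}.$$
The density of $\gamma$ is at most $(2\pi\sigma^2)^{-n/2}$, and $\vol(B^j)\leq(2\pi e/j)^{j/2}$. Hence
$$\sigma(D)\leq\vol(D)^{1/n},\qquad\sigma(2B^j\times\R^{n-j})\leq10/\sqrt j.\leqno{[size]}$$

{\it Random arcs.} Given $p$, the {\it arc} from $x$ to $x'$ is
$$x(\theta)=p+(x-p)\cos\theta+(x'-p)\sin\theta,\qquad0\leq\theta\leq\pi/2.$$
It is called {\it random} if $x,x'$ are independent with law $\gamma$. Then, for each $\theta$, the vectors $x(\theta)-p$ and $\dot x(\theta)$ are independent copies of $\sigma G$. So, if $V\subset\R^n$ is open and $u:V\to\R^r$ is locally $1$-Lipschitz, then
$$\E\int_{\{\theta:\,x(\theta)\in V\}}\Big|\frac d{d\theta}u(x(\theta))\Big|\,d\theta\leq2\sigma\sqrt r.\leqno{[arc]}$$

\st{Flat Tubes.} A {\it flat tube of width $w$ and rank $r$ over $D\subset\R^n$} consists of

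$\bullet$ an $n$-manifold $W$ without boundary and an immersion $F:W\to\R^n$ with image in $D$, where $W$ is given the induced flat metric;

$\bullet$ a smooth {\it proper} map $t$ from $W$ to the open $w$-ball in $\R^r$, with $\|dt\|\leq1$.

\smallskip
By properness, all segments from $F(z)$ of length $<w-|t(z)|$ lift to $W$ starting at $z$. This defines a section $s_z$ of $F$ over the open ball $B(F(z),w-|t(z)|)$. It depends continuously on $z$, and $t\circ s_z$ is $1$-Lipschitz.

In this section and in section 4 we fix a flat tube, an integer $q\geq r$ and a number $\sigma_0>0$ such that
$$\sigma(D)\leq\sigma_0,\qquad a:=w/20\geq1000\sqrt q\,\sigma_0.\leqno{[wide]}$$

\st{Sheets.} A {\it sheet} is a continuous section $s:V\to W$ of $F$ over an open, possibly disconnected, set $V\subset D$. Put $\phi_V=\dist(\cdot,\R^n\setminus V)$. The {\it depth} of $s$ at $(p,\sigma)$ is
$$\delta_s(p,\sigma)=\E\,\phi_V(p+\sigma G).$$
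It is $1$-Lipschitz in $p$ and $\sqrt n$-Lipschitz in $\sigma$. Call $s$ {\it deep} at $(p,\sigma)$ if $\delta_s(p,\sigma)>300\sigma$. Let $\Lambda_s\subset\mathbb H$ be the open set where $s$ is deep.

\st{2.A. Dichotomy Lemma.} {\sl (i) If $s:V\to W$ is deep at $(p,\sigma)$, then a random arc lies in $V$ with probability $\geq0.99$. In particular $\sigma\leq\sigma_0$.

(ii) If $s,s'$ are deep at $(p,\sigma)$, then the set where they are both defined and equal has $\gamma$-measure either $\geq0.98$ or $\leq0.02$. Each alternative holds on an open subset of $\Lambda_s\cap\Lambda_{s'}$.}

\pf (i) If the arc leaves $V$, then $\delta_s$ is at most $|\phi_V(x)-\delta_s|$ plus the variation of $\phi_V$ along the arc. This sum has expectation $\leq3\sigma$. Apply Markov's inequality.

(ii) The sets $A=\{s=s'\}$ and $A'=\{s\neq s'\}$ are open and partition $V\cap V'$. An arc in $V\cap V'$ has both ends in $A$ or both ends in $A'$. Therefore
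$$\max(\gamma(A),\gamma(A'))\geq\gamma(A)^2+\gamma(A')^2\geq0.98.$$
The conditions $\gamma(A)>1/2$ and $\gamma(A')>1/2$ are open by semicontinuity. QED.

\st{The Manifold $\WW$.} Call two sheets which are deep at $(p,\sigma)$ {\it equivalent} there if the first alternative holds. By 2.A this is an equivalence relation. A {\it state} is a triple $y=(p,\sigma,[s])$, where $[s]$ is an equivalence class. Let $\WW$ be the set of all states.

Thus $\WW$ is glued from the open sets $\Lambda_s$ along open and closed subsets of their intersections. So it is a Hausdorff $(n+1)$-manifold with a local diffeomorphism to $\mathbb H$. In particular it is metrizable and parallelized.

At $\sigma=0$, a sheet is deep exactly when $p\in V$, and $s,s'$ are equivalent exactly when $s(p)=s'(p)$. Hence
$$\partial\WW=W.$$

{\it Good points.} Let $s:V\to W$ be deep at $(p,\sigma)$. An arc is {\it good} if it lies in $V$ and the variation of $t\circ s$ along it is $\leq a/3$. By 2.A, $[arc]$ and $[wide]$, a random arc is good with probability $\geq0.98$.

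A point $x$ is {\it good} if the arc from $x$ to $x'$ is good for a set of $x'$ of measure $>3/4$. By Markov's inequality, the good points have measure $\geq0.9$. Any two good points are joined by good arcs to a common $x'$. So, if $x_0$ is good and $b=t(s(x_0))$, then
$$\begin{array}{ll}|t\circ s-b|\leq2a/3&\mbox{at all good points},\\[1mm]
|t\circ s-b|\leq a&\mbox{along all good arcs starting at good points}.\end{array}\leqno{[good]}$$

Call $b\in\R^r$ a {\it value} of a state $y$ if $\gamma\{|t\circ s-b|<a\}>3/4$ for some representative $s$ of $y$. The vector $b$ in $[good]$ is a value.

\st{2.B. Extension of $t$.} {\sl There is a smooth map $\bar t:\WW\to\R^r$, equal to $t$ on $W$, such that $|\bar t(y)-b|\leq2a$ for every value $b$ of every state $y$.}

\pf By 2.A(ii), any two values of $y$ are within $2a$ of each other. By semicontinuity, the pairs $(y,b)$ where $b$ is a value of $y$ form an open set.

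So each interior state has a neighbourhood, disjoint from $W$, on which some constant is a value. Each point of $W$ has a neighbourhood in a chart $\Lambda_s$ on which $t(s(p))$ is a value of $(p,\sigma,[s])$. Glue these functions by a partition of unity. QED.

\smallskip
Put
$$\KK=\{y\in\WW:\ |\bar t(y)|\leq15a\}.$$
The next lemma is the main point of this section. It replaces a sheet which is barely deep by one whose depth is comparable with the width of the tube.

\st{2.C. Regeneration Lemma.} {\sl Every $y\in\KK$ has a representative $s^+$ of depth $\geq0.9a$ such that $|t\circ s^+-\bar t(y)|\leq4a$ on the whole domain of $s^+$.}

\pf Let $s$ represent $y$, let $A$ be its set of good points, and let $b$ be as in $[good]$. Then $|b|\leq17a$. Hence $|t\circ s|\leq18a$ along all good arcs starting in $A$. At the corresponding points $z\in W$, the sections $s_z$ are defined on balls of radius $2a$.

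We claim that the sections $s_{s(x)}$ over the balls $B(x,a)$, $x\in A$, agree on the overlaps. Let $x_1,x_2\in A$ and $|x_1-x_2|<2a$. Take good arcs $x_1(\theta),x_2(\theta)$ from these points to a common $x'$, and put $z_i(\theta)=s(x_i(\theta))$. Then
$$|x_1(\theta)-x_2(\theta)|=|x_1-x_2|\cos\theta<2a.$$
So $\theta\mapsto s_{z_1(\theta)}(x_2(\theta))$ is a continuous lift of the arc $x_2(\theta)$. It coincides with the lift $z_2(\theta)$ at $\theta=\pi/2$, and hence at $\theta=0$. Thus $s_{s(x_1)}$ and $s_{s(x_2)}$ agree at $x_2$. They therefore agree on the convex set $B(x_1,2a)\cap B(x_2,2a)$, which proves the claim.

We obtain a sheet $s^+$ over $V^+=\bigcup_{x\in A}B(x,a)$. Since $\phi_{V^+}\geq a$ on $A$, its depth is at least $0.9a>300\sigma$. It equals $s$ on $A$, so it represents $y$. Finally, $|t\circ s^+-b|\leq2a$ and $|b-\bar t(y)|\leq2a$. QED.

\st{2.D. Compactness Lemma.} {\sl The set $\KK$ is compact.}

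\pf Let $y_i=(p_i,\sigma_i,[s_i])\in\KK$, with $s_i$ given by 2.C. All the $s_i$ take values in the compact set $W_1=\{|t|\leq19a\}$. Since $\sigma_i\leq\sigma_0$ and $\gamma_{p_i,\sigma_i}(F(W_1))\geq0.99$, the points $p_i$ are bounded. So we may assume that $(p_i,\sigma_i)\to(p,\sigma)$.

The depths are uniformly Lipschitz. After dropping finitely many terms, all the $s_i$ have depth $\geq0.8a$, and are deep, on one connected neighbourhood $N$ of $(p,\sigma)$.

The $s_i$ fall into finitely many classes at $(p,\sigma)$. To see this, suppose that $x$ is good at $(p,\sigma)$ for both $s_i$ and $s_j$, and that $s_i(x)=s_j(x)$. Lifting arcs from $x$ shows that $s_i=s_j$ on a set of measure $>1/2$, so the two sheets are equivalent. Hence the good sets of inequivalent sheets have disjoint lifts to $W_1$. The fibres of $F$ in $W_1$ have cardinality at most some $M<\infty$. So there are at most $M/0.9$ classes.

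Pass to a subsequence lying in one class. By 2.A(ii), these sheets are equivalent everywhere on $N$. So the $y_i$ eventually lie in a single chart and converge there. The limit belongs to the closed set $\KK$. QED.

\section{Continuous Choice of Typical Points}

A Lipschitz function is close to its Gaussian mean at most points. We need to choose a point where it is not much smaller than the mean, continuously in $q$ parameters. In this section $P$ is a compact polyhedron of dimension $\leq q$.

\st{3.A. Lemma.} {\sl Let $A_y$, $y\in P$, be a continuous family of symmetric $n\times n$ matrices, each with at least $q+1$ positive eigenvalues. Then there are unit vectors $v(y)$, continuous in $y$, with $\langle A_yv(y),v(y)\rangle>0$.}

\pf Approximate $A_y-\eta I$, for a small $\eta>0$, by a piecewise linear family of symmetric matrices $B_y\leq A_y$ which still have $q+1$ positive eigenvalues. The positive part $B_y^+$ is the nearest point to $B_y$ in the cone of positive semidefinite matrices. So it is Lipschitz in $y$. Its rank is at least $q+1$.

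Consider the subset of a simplex of $P$ where a given minor of $B_y^+$ of order $q+1$ is non-zero. There the equation $B_y^+\xi=0$ expresses $q+1$ coordinates of $\xi$ as locally Lipschitz functions of $y$ and the other $n-q-1$ coordinates. These are at most $n-1$ variables. So the union of all the kernels has measure zero in $\R^n$. Take $\xi$ outside this union and put $v(y)=B_y^+\xi/|B_y^+\xi|$. QED.

\st{3.B. Selection Theorem.} {\sl Let $\psi_y(x)$ be continuous on $P\times\R^n$ and $1$-Lipschitz in $x$. Put $u_y(x,\tau)=\E\,\psi_y(x+\sqrt\tau G)$. Then there is a continuous map $g:P\times[0,1]\to\R^n$ with $g(y,1)=0$, such that
$$u_y(g(y,\tau),\tau)\geq u_y(0,1)-\sqrt{q+1}-3\quad\mbox{for all }y,\tau.$$}

\pf Note that
$$|u_y(x,\tau)-u_y(x,\tau')|\leq\sqrt n\,|\sqrt\tau-\sqrt{\tau'}|.\leqno{(*)}$$
If $n\leq q+1$, we can therefore take $g=0$. Assume that $n'=n-q-1\geq1$.

For $\tau>0$, the function $u=u_y$ satisfies $\partial_\tau u=\frac12\Delta u$, and
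$$\partial_i\partial_ju=\tau^{-1/2}\,\E\big[G_i\,\partial_j\psi_y(x+\sqrt\tau G)\big].$$
By Bessel's inequality, the eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ of the Hessian $\nabla^2u$ satisfy $\sum\lambda_i^2\leq1/\tau$. Hence
$$\Delta u\leq\sqrt{(q+1)/\tau}+n'\lambda_{q+2}.$$
Subtracting a semidefinite form of rank one destroys at most one positive eigenvalue. So, for every $\varepsilon>0$, the matrix
$$A=n'\,\nabla^2u-\frac{n'}\varepsilon\,\nabla u\otimes\nabla u-\Big(\Delta u-\sqrt{(q+1)/\tau}-1\Big)I$$
has at least $q+1$ positive eigenvalues. It is continuous in $(y,x,\tau)$.

Divide $[1/n,1]$ into intervals of small length $\varepsilon$, and construct $g$ downward from $\tau=1$. Given $g(\cdot,\tau)$, apply 3.A to the matrices $A$ at the points $(g(y,\tau),\tau)$, and put
$$g(y,\tau-\varepsilon)=g(y,\tau)+\sqrt{n'\varepsilon}\;v(y).$$

For $\tau\geq1/n$, each derivative of $u_y$ of positive order is bounded uniformly in $x$ and $y$. Write $\beta=\sqrt{n'}\langle\nabla u,v\rangle$. By Taylor's formula and the inequality $\langle Av,v\rangle>0$, the increment of $u$ in this step is
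\begin{align*}
&\sqrt\varepsilon\,\beta+\frac\varepsilon2\big(n'\,\nabla^2u(v,v)-\Delta u\big)+O(\varepsilon^{3/2})\\
&\qquad\geq\sqrt\varepsilon\,\beta+\frac{\beta^2}2-\frac\varepsilon2\Big(\sqrt{(q+1)/\tau}+1\Big)-O(\varepsilon^{3/2})\\
&\qquad\geq-\frac\varepsilon2\sqrt{(q+1)/\tau}-\varepsilon-O(\varepsilon^{3/2}).
\end{align*}

Since $\int_0^1d\tau/(2\sqrt\tau)=1$, the loss accumulated up to any step is at most $\sqrt{q+1}+1+O(\sqrt\varepsilon)$. Linear interpolation of $g$ between the steps costs another $O(\sqrt\varepsilon)$. On $[0,1/n]$ keep $g$ constant in $\tau$, which costs at most $1$ by $(*)$. Now take $\varepsilon$ small. QED.

\section{Shrinking Families of States to Points}

We return to a flat tube satisfying $[wide]$.

\st{4.A. Retraction Theorem.} {\sl Let $P$ be a compact polyhedron of dimension $\leq q$, and let $\iota:P\to\KK$ be continuous. Then there is a homotopy $\iota_\tau:P\to\WW$, $0\leq\tau\leq1$, with $\iota_1=\iota$, such that

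$\bullet_{rel}$ it is constant on $\iota^{-1}(W)$;

$\bullet_{end}$ $\iota_0(P)\subset W$ and $|t\circ\iota_0-\bar t\circ\iota|\leq5a$;

$\bullet_{deep}$ every state $\iota_\tau(y)$ has a representative of depth $>a/2$.}

\pf Let $(p(y),\sigma(y))\in\mathbb H$ be the point under $\iota(y)$. By 2.C, there are a finite open cover $\{P_i\}$ of $P$ and sheets $s_i:V_i\to W$ such that, for all $y\in P_i$, the sheet $s_i$ represents $\iota(y)$, has depth $\geq0.8a$ there, and satisfies
$$|t\circ s_i-\bar t(\iota(y))|\leq5a.$$
After refining, the cover has multiplicity $\leq q+1$. Choose continuous functions $\chi_i:P\to[0,1]$ supported in $P_i$ with $\max_i\chi_i=1$.

Let $V_{ij}\subset V_i\cap V_j$ be the open set where $s_i=s_j$. It is a union of components of $V_i\cap V_j$. So $\phi_{V_{ij}}=\min(\phi_{V_i},\phi_{V_j})$ on $V_{ij}$.

Let $y\in P_i\cap P_j$ and $\gamma=\gamma_{p(y),\sigma(y)}$. We have $\gamma(V_{ij})\geq0.98$. By Chebyshev's inequality, $\gamma\{\phi_{V_i}<0.7a\}\leq10^{-4}$, and likewise for $j$. Therefore $\E\phi_{V_{ij}}\geq0.6a$.

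Define a continuous family of $1$-Lipschitz functions on $\R^n$ by
$$\Phi_y=\min\Big\{a,\ \min_{i,j}\big[\phi_{V_{ij}}+a(2-\chi_i(y)-\chi_j(y))\big]\Big\}.$$
The terms with $\chi_i(y)\chi_j(y)=0$ are $\geq a$ and can be omitted. Counting the constant $a$, at most $(q+2)^2$ terms remain. So $[min]$ gives
$$\E\,\Phi_y(p(y)+\sigma(y)G)\geq0.6a-2\sigma_0\sqrt{q+1}.$$

Apply 3.B to $\psi_y(x)=\Phi_y(p(y)+\sigma(y)x)/\sigma_0$, and put
$$p_\tau(y)=p(y)+\sigma(y)g(y,\tau),\qquad\sigma^\tau(y)=\sigma(y)\sqrt\tau.$$
By $[wide]$,
$$\E\,\Phi_y\big(p_\tau(y)+\sigma^\tau(y)G\big)\geq0.6a-\sigma_0\big(3\sqrt{q+1}+3\big)>a/2>300\sigma_0.$$

If $\chi_i(y)=\chi_j(y)=1$, then $\Phi_y\leq\phi_{V_{ij}}$. So the common restriction of $s_i$ and $s_j$ to $V_{ij}$ has depth $>a/2$ at $(p_\tau(y),\sigma^\tau(y))$. It follows that $s_i$ and $s_j$ are deep and equivalent there. Hence the formulas
$$\iota_\tau(y)=\big(p_\tau(y),\sigma^\tau(y),[s_i]\big)\quad\mbox{on the closed sets }\{\chi_i=1\}$$
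agree on the overlaps and define a continuous homotopy. It is constant where $\sigma(y)=0$. Its end point $\iota_0(y)$ lies in the image of some $s_i$ with $y\in P_i$, which gives $\bullet_{end}$. QED.

\section{Hypersurfaces and Essential Manifolds}

{\sc Preparation for Theorem 1.A.} We use the following standard consequence of surgery theory.

\st{5.A. Surgery Lemma.} {\sl Let $4q\leq m$. Let $K$ be obtained from $X$ by attaching cells of dimensions $>q$, and let $\xi$ be a stable vector bundle over $K$. Suppose that $X=\partial Y$ with $Y$ compact, and that the inclusion $X\subset K$ extends to a map $Y\to K$ which pulls $\xi$ back to the stable normal bundle of $Y$. Then $X$ has a $q$-thin filling. If $\xi$ is trivial, the filling can be taken parallelizable.}

\pf Replace $K$ by a finite subcomplex containing the image of $Y$. Since $2q\leq\dim Y$, normal surgeries in the interior of $Y$ make the map $Y\to K$ $q$-connected [Wa1970, Theorem 1.2]. Then $X\to Y$ induces isomorphisms on $\pi_j$ for $j<q$. So $(Y,X)$ is $(q-1)$-connected.

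By [Wa1971], if $(Y,X)$ is $j$-connected and $j\leq\dim Y-4$, then $Y$ is built on a collar of $X$ from handles of indices $>j$. Apply this with $j=q-1$ and turn the decomposition upside down. If $\xi$ is trivial, then $Y$ is stably parallelizable and connected with non-empty boundary, hence parallelizable. QED.

\st{5.B. Theorem on Product Tubes.} {\sl Let $W$ be the product of $X$ with the open $w$-ball in $\R^r$, and let $t$ be the projection to the ball. Suppose that an immersion $F:W\to\R^{m+r}$ makes this a flat tube satisfying $[wide]$, where $r\leq q\leq m/4$. Then $X$ has a parallelizable $q$-thin filling.}

\pf The map $\bar t$ is transversal to $0$ along $W$. Make it transversal to $0$ everywhere by a small perturbation with compact support in the interior of $\WW$. By 2.D, its zero set is a compact manifold $Y\subset\KK$ with $\partial Y=X$. Since $\WW$ is parallelized, $Y$ is stably parallelizable.

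Triangulate $Y$ and apply 4.A to its $q$-skeleton $Y^{(q)}$. Composing $\iota_0$ with the projection $W\to X$, we get a retraction $Y^{(q)}\cup X\to X$.

Let $K\supset X$ be obtained by attaching cells of dimensions $>q$ so as to kill $\pi_j$ for all $j\geq q$. Then there is no obstruction to extending the retraction to a map $Y\to K$. Apply 5.A with $\xi$ trivial. QED.

\st{Proof of 1.A.} Let $\nu$ be a unit normal field. Take
$$F(x,t)=f(x)+t\nu(x),\quad w=1/\curv(f)\leq1,\quad D=2B^{m+1},\quad\sigma_0=10/\sqrt m.$$
By $[size]$ and the hypothesis, $[wide]$ holds and $4q\leq m$. So 5.B applies with $r=1$.

Now let $f:X\to S^{m+1}$ have focal radius $\rho$, where necessarily $\rho\leq\pi/2$. Take $r=2$, $w=\rho/4<1/2$, the same $\sigma_0$, and
$$F(x,t_1,t_2)=(1+t_2)\exp_{f(x)}(2t_1\nu(x))\in2B^{m+2}.$$
The gradients of $t_1$ and $t_2$ are orthogonal and have lengths $\leq1$. So 5.B applies again. QED.

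\medskip
{\sc Preparation for Theorems 1.B and 1.C.} Let $f:X\to\R^n$ be an immersion of any codimension $k$, and let $w\leq1/\curv(f)$. Let $\pi:W\to X$ be the open $w$-ball bundle of the normal bundle $\nu$, and put $F(x,\zeta)=f(x)+\zeta$.

Let $t=h(|\zeta|)$, where $h$ is smooth and constant near $0$, $0\leq h'\leq1$, and $h(\rho)=\rho$ for $\rho\geq a$. This is a flat tube of rank {\it one}, with $t\geq0$.

Suppose that it satisfies $[wide]$. Choose a regular value $b_0\in(10a,11a)$ of $\bar t$, and put
$$\Omega=\{\bar t\leq b_0\},\qquad\Omega_0=\Omega\cap W,\qquad\Omega_1=\{\bar t=b_0\}.$$
Since $\bar t\geq-3a$, we have $\Omega\subset\KK$. So $\Omega$ is a compact parallelized $(n+1)$-manifold with corners, and $\partial\Omega=\Omega_0\cup\Omega_1$. The part $\Omega_0$ is a closed ball bundle over $X$.

Triangulate $\Omega$ with $\Omega_0,\Omega_1$ as subcomplexes, and let $S=\Omega^{(q)}\cup\Omega_0$. By 4.A, the inclusion $S\subset\WW$ is homotopic, relative to $\Omega_0$, to a map
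$$\iota_0:(S,S\cap\Omega_1)\to(W,W\setminus X).\leqno{[retr]}$$
Indeed, $t\circ\iota_0>5a$ on $S\cap\Omega_1$, while $t\leq a$ on $X$.

\st{Proof of 1.C.} Let $D$ be the $w$-neighbourhood of $f(X)$. We show that
$$w<2\cdot10^4\sqrt{d+k}\;\sigma(D).\leqno{[w|\sigma]}$$
All the assertions of 1.C follow from this and $[size]$, with $w=\min(1,1/\curv(f))$.

Suppose that $[w|\sigma]$ fails. Then $[wide]$ holds with $q=d+k$ and $\sigma_0=\sigma(D)$. Let $U\in H^k(W,W\setminus X)$ be the Thom class. Since $k<q$, the restriction
$$H^k(\Omega,\Omega_1)\to H^k(S,S\cap\Omega_1)$$
is an isomorphism. So $\iota_0^*U$ extends to a class $\bar U\in H^k(\Omega,\Omega_1)$, whose restriction to $(\Omega_0,\partial\Omega_0)$ is the Thom class. The Poincar\'e--Lefschetz dual of $\bar U$ lies in $H_{m+1}(\Omega,\Omega_0)$, and its boundary is $\pm[X]\in H_m(\Omega_0)$. Thus $[X]=0$ in $H_m(\Omega)$.

Now let $\varphi:X\to K$ be any map, where $\pi_j(K)=0$ for $j>d$. Since $d<q$, the map $\varphi\circ\pi\circ\iota_0:S\to K$ extends to $\Omega$. It equals $\varphi$ on $X$. So $\varphi_*[X]=0$, and $X$ is not $d$-essential. QED.

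\section{Twisted Normal Bundles}

We prove 1.B. Keep the notation of the preceding preparation, with
$$w=1/(2\kappa),\qquad D=2B^n,\qquad\sigma_0=10/\sqrt n.$$
If $c_1$ is small, then $[wide]$ holds and $4q\leq m$. Below, $C$ and the constants in $O(\cdot)$ are universal, and $\|\cdot\|$ is the operator norm. We first fix a small universal $\varepsilon>0$, and then take $c_1$ small in terms of $\varepsilon$.

Let $E=\pi^*\nu\to W$ carry the pullback of the normal connection. Let $R$ be its curvature and $\zeta$ its tautological section. Then $\|\nabla\zeta\|\leq1$, and $\|d\pi\|\leq2$ by the choice of $w$. So the Ricci equation gives
$$\|R(u,v)\|\leq8\kappa^2|u||v|.$$

Let $u,v$ be independent copies of $\sigma G$, where $\sigma\leq\sigma_0$. Given $u$ and unit vectors $e,e'$ in the fibre, $\langle R(u,v)e,e'\rangle$ is a centred Gaussian with standard deviation $\leq8\kappa^2\sigma|u|$. The norm $\|R(u,v)\|$ is at most twice the largest absolute value of these variables over a $1/4$-net of the unit sphere, and the net needs at most $9^k$ points. Therefore, at every point of $W$,
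$$\E\|R(u,v)\|\leq C\kappa^2\sigma^2\sqrt{nk}\leq C\sqrt{c_1}.\leqno{[R]}$$

A {\it framing} of a state $y$ consists of a representative $s:V\to W$ and a smooth orthonormal frame $e(x):\R^k\to E_{s(x)}$ over an open set $V'\subset V$, such that the following holds with probability $>0.99$. The random arc lies in $V$, its ends $x,x'$ lie in $V'$, and
$$\|e(x')^{-1}\Pi\,e(x)-I\|<\varepsilon,\qquad|(e^{-1}\zeta)(x)-(e^{-1}\zeta)(x')|<2\varepsilon w,$$
where $\Pi$ is the parallel transport along the lifted arc. By semicontinuity, a framing of $y$ is also a framing of all nearby states.

\st{6.A. Lemma.} {\sl A state with a representative of depth $>a/2$ has a framing.}

\pf Let $s:V\to W$ be this representative. Consider the random triangle
$$x(\theta)=p+\sigma(\theta_0G_0+\theta_1G_1+\theta_2G_2),$$
where $\theta$ runs over the positive octant of $S^2$ and the $G_i$ are independent copies of $G$. Its sides are random arcs. At each $\theta$, the vector $x(\theta)-p$ and its derivatives in two orthonormal directions are independent copies of $\sigma G$.

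Hence $\E\int|\nabla(\phi_V\circ x)|^4\leq C\sigma^4$. By Morrey's inequality on the octant, the expected oscillation of $\phi_V$ over the triangle is $\leq C\sigma$. As in 2.A, the triangle leaves $V$ with probability at most $C\sigma/a\leq C\sqrt{c_1}$.

If the triangle lies in $V$, the holonomy of $s^*E$ around it differs from $I$ by at most the integral of the norm of the curvature over the triangle. By $[R]$, the expectation of this integral on that event is $\leq C\sqrt{c_1}$. As in $[arc]$, the integral of $|\nabla_{\dot x}\zeta|$ along a side has expectation at most $2\sigma\sqrt k\leq C\sqrt{c_1}\,w$.

So, with probability $>0.99$, the triangle lies in $V$, its holonomy is at distance $<\varepsilon$ from $I$, and the integral of $|\nabla_{\dot x}\zeta|$ along each side is $<\varepsilon w$. Fix a position $x_0$ of the first vertex for which the conditional probability is still $>0.99$. Define $e$ by transporting a frame from $x_0$ along those arcs which lie in $V$. QED.

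\st{6.B. Bundle Extension Lemma.} {\sl Let $\mathcal C\subset\WW$ be the union of $\Omega$ and the image of the homotopy in $[retr]$. Over a neighbourhood of $\mathcal C$ there are a vector bundle $\bar E$ of rank $k$ and a section $\bar\zeta$, which agree with $E$ and $\zeta$ on $W$, such that $\bar\zeta$ has no zero on $\Omega_1$.}

\pf By 2.C, $\bullet_{deep}$ and 6.A, the compact set $\mathcal C$ is covered by finitely many open sets $O_i$, each with one framing $(s_i,e_i)$ valid for all its states. Put $h_{ij}=e_i^{-1}e_j\in O(k)$ on the open set where both frames are defined and $s_i=s_j$.

Let $y\in O_i\cap O_j$. With probability $>0.96$, a random arc satisfies the conditions for both framings and has $s_i(x)=s_j(x)$. Its two lifts then coincide, and $\|h_{ij}(x)-h_{ij}(x')\|<2\varepsilon$. So there is a matrix $g$ with
$$\gamma\{\|h_{ij}-g\|<2\varepsilon\}>0.9.$$
This condition is open in $(y,g)$, and any two such matrices differ by $<4\varepsilon$.

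Gluing as in 2.B, we get smooth matrix functions $g_{ij}$ on $O_i\cap O_j$, with $g_{ii}=I$ and $g_{ji}=g_{ij}^T$. In the same way we get smooth maps $\zeta_i:O_i\to\R^k$. On $W$ they equal $h_{ij}$ and $e_i^{-1}\zeta$, and at every state $y$ where they are defined,
$$\gamma\{\|h_{ij}-g_{ij}(y)\|<6\varepsilon\}>0.9,\qquad\gamma\{|e_i^{-1}\zeta-\zeta_i(y)|<6\varepsilon w\}>0.9.$$

Fix $y$ and an index, denoted $0$, with $y\in O_0$. Any three of the above sets have a common point. So there are $o_i\in O(k)$ such that, for all $i,j$ with $y\in O_i\cap O_j$,
$$g_{ij}(y)=o_io_j^{-1}+O(\varepsilon),\qquad\zeta_i(y)=o_i\zeta_0(y)+O(\varepsilon w).$$

Choose smooth functions $\chi_i$ supported in $O_i$ with $\sum\chi_i^2=1$ near $\mathcal C$. By Cauchy--Schwarz, a block matrix $(\chi_i\chi_jb_{ij})$ has norm at most $\max\|b_{ij}\|$. Hence the symmetric matrix $(\chi_i\chi_jg_{ij})(y)$ is within $O(\varepsilon)$ of the orthogonal projection onto the image of the isometric embedding $\xi\mapsto(\chi_io_i\xi)_i$ of $\R^k$. So it has exactly $k$ eigenvalues near $1$, and the others are near $0$.

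Let $\bar E_y$ be the spectral subspace for the eigenvalues near $1$. Let $\bar\zeta(y)$ be the projection of the vector $(\chi_i\zeta_i(y))_i$ to $\bar E_y$. On $W$, the map $v\mapsto(\chi_ie_i^{-1}v)_i$ identifies $(E,\zeta)$ with $(\bar E,\bar\zeta)$. Moreover,
$$|\bar\zeta(y)|=|\zeta_0(y)|+O(\varepsilon w).$$

If $y\in\Omega_1$, then by $[good]$ and 2.B we have $|\zeta\circ s_0|\geq7a$ on a set of measure $\geq0.9$. So $|\bar\zeta(y)|\geq7a-O(\varepsilon w)>0$. QED.

\st{Proof of 1.B.} Perturb $\bar\zeta$ in the interior of $\Omega$ to make it transversal to the zero section. Its zero set is a compact manifold $Y\subset\Omega$ with $\partial Y=X$. Since $\Omega$ is parallelized, the stable normal bundle of $Y$ is $\bar E|_Y$.

Factor the classifying map of $\nu$ as $X\to K\to BO$. Here $K$ is obtained from $X$ by attaching cells of dimensions $>q$, and the homotopy fibre of $K\to BO$ has $\pi_j=0$ for $j\geq q$.

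The homotopy in $[retr]$ gives an isomorphism $\bar E|_S\cong(\pi\circ\iota_0)^*\nu$ which is the identity over $\Omega_0$. So $\pi\circ\iota_0$ lifts the classifying map of $\bar E$ to $K$ over $S$. The obstructions to extending this lift over $\Omega$ lie in zero groups. Restrict the extension to $Y$ and apply 5.A. QED.

\section{A Few Examples: Products of Spheres}

{\it Proof of 1.D.} The lower bound is 1.C with $k=1$, since $(dl+1)/(d+1)\geq l/2$. For the upper bound we keep track of the constants in Gromov's iterated rotation construction [Gr2018], [Gr2022$'$].

Let $U\subset[-b,b]^N$ be open in $\R^N$, and let $t:U\to(-1,1)$ be smooth and proper with $|\nabla t|=1$. Then $Z=t^{-1}(0)$ has focal radius $\geq1$, so its curvature is $\leq1$. For $j\leq N$, pull back $U$ and $t$ by the map
$$(z_1,\dots,z_j,x_{j+1},\dots,x_N)\mapsto(|z_1|-b,\dots,|z_j|-b,x_{j+1},\dots,x_N),$$
where $z_i\in\R^{d+1}$. Over $U$ this is a proper Riemannian submersion. So we get a pair of the same kind in $[-2b,2b]^{N+jd}$, whose hypersurface is $Z\times(S^d)^j$. The supremum of the squared norm on the open set grows by at most $4b^2j$.

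Start with $U=(-1,1)$ and $t(x)=x$. The first step gives the punctured ball of radius $2$. Take $j=N$ at every step except possibly the last, and stop when there are $l$ spheres. The number $h$ of steps satisfies
$$(d+1)^{h-1}<dl+1\leq l(d+1).$$
Each sphere contributes at most $4^h$ to the squared radius. So we obtain a hypersurface $(S^d)^l$ with curvature $\leq1$ in a ball of radius
$$2^h\sqrt l\leq4\sqrt l\cdot l^{1/\log_2(d+1)}.$$
Rescaling to the unit ball finishes the proof. QED.

\section{References}

{\setlength{\parindent}{0pt}\setlength{\parskip}{1.5mm}

[BLR1993] M. Blum, M. Luby, R. Rubinfeld, {\sl Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993), 549--595.

[CL2026] O. Chodosh, C. Li, {\sl Immersions with small normal curvature}, arXiv:2602.15728.

[CW2026] T.-K. A. Chow, J. Wan, {\sl Small normal curvature and three-manifold topology}, arXiv:2608.18002.

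[GL1980] M. Gromov, H. B. Lawson, {\sl The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

[Gr2018] M. Gromov, {\sl Metric inequalities with scalar curvature}, Geom. Funct. Anal. 28 (2018), 645--726.

[Gr2022] M. Gromov, {\sl Scalar curvature, injectivity radius and immersions with small second fundamental forms}, arXiv:2203.14013.

[Gr2022$'$] M. Gromov, {\sl Curvature, Kolmogorov diameter, Hilbert rational designs and overtwisted immersions}, arXiv:2210.13256.

[Gr2025] M. Gromov, {\sl Lectures on immersions with controlled curvatures}, arXiv:2511.01796.

[KM1963] M. Kervaire, J. Milnor, {\sl Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

[Kr1999] M. Kreck, {\sl Surgery and duality}, Ann. of Math. 149 (1999), 707--754.

[KS2006] R. Kohn, S. Serfaty, {\sl A deterministic-control-based approach to motion by curvature}, Comm. Pure Appl. Math. 59 (2006), 344--407.

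[Le2001] M. Ledoux, {\sl The concentration of measure phenomenon}, Amer. Math. Soc., 2001.

[Pe2023] A. Petrunin, {\sl Gromov's tori are optimal}, arXiv:2304.00886.

[Pi1986] G. Pisier, {\sl Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206 (1986), 167--241.

[Sh1986] J.-P. Sha, {\sl $p$-convex Riemannian manifolds}, Invent. Math. 83 (1986), 437--447.

[Wa1970] C. T. C. Wall, {\sl Surgery on compact manifolds}, Academic Press, 1970.

[Wa1971] C. T. C. Wall, {\sl Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971), 597--604.

[Wu1987] H. Wu, {\sl Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987), 525--548.
}

\end{document}
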